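\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The $L^p$-Santal\'o inequality, the isotropic constant,\\ and dimension-free stability}
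\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berndtsson, Mastrantonis and Rubinstein proved that the Euclidean ball $B$ maximizes the $L^p$-Mahler volume $\M_p$ among symmetric convex bodies. We show that every convex body $K\subset\R^n$ with barycenter at the origin satisfies
\[
\M_p(K)\le (L_B/L_K)^{cn}\,\M_p(B),\qquad 0<p\le\infty,
\]
where $L_K\ge L_B$ is the isotropic constant and $c>0$ is universal. Hence ellipsoids are the only maximizers, and the deficit bounds the squared volume distance to an ellipsoid with a constant independent of both $n$ and $p$. This appears to be new even for the Blaschke--Santal\'o inequality, which is the case $p=\infty$. We also find, for every $n$ and $p$, the optimal order of stability in the Banach--Mazur distance. The proof combines time reversal of the F\"ollmer process with a rearrangement inequality in the convex order. The recent solution of the Kannan--Lov\'asz--Simonovits conjecture is used only to remove a factor $\log^3 n$ from $1/c$.
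\end{abstract}

\tableofcontents

\section{Introduction}

The Mahler volume and the isotropic constant are two affine invariants of a convex body that are extremized by ellipsoids: the first is maximal there and the second is minimal. The purpose of this article is to show that the first deficit dominates the second, with no loss in the dimension, and that the same holds for the whole family of $L^p$-Mahler volumes.

\subsection{\texorpdfstring{$L^p$}{Lp}-Mahler volumes}

Throughout, $n\ge2$ and $B$ is the Euclidean unit ball of $\R^n$. For a convex body $K\subset\R^n$, denote by $|K|$, $b(K)$, $\Cov(K)$ and $h_K$ its volume, barycenter, covariance matrix and support function. Berndtsson, Mastrantonis and Rubinstein \cite{BMR} defined, for $p\in(0,\infty)$,
\[
h_{p,K}(y):=\frac1p\log\int_K e^{p\ip xy}\frac{dx}{|K|},
\qquad
\M_p(K):=|K|\int_{\R^n}e^{-h_{p,K}(y)}\,dy .
\]
The choice $h_{\infty,K}:=h_K$ gives the Mahler volume $\M_\infty(K)=n!\,|K||K^\circ|$. The function $h_{p,K}$ is convex, and $\M_p$ is $GL(n,\R)$-invariant and is finite when $0\in\operatorname{int}K$. If $b(K)=0$, then
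\begin{equation}\label{MpM}
\M_\infty(K)\le\M_p(K)\le\Big(\frac{(1+p)^{1+1/p}}{p}\Big)^n\M_\infty(K).
\end{equation}
For these facts see \cite[Lemmas 2.1, 3.12, 4.2, 4.6]{BMR}.

The $L^p$-Santal\'o theorem \cite[Theorem 1.6]{BMR} states that $\M_p(K)\le\M_p(B)$ when $K=-K$. Mastrantonis \cite{Mas} extended it to all convex bodies in the form
\begin{equation}\label{MasEq}
\inf_x\M_p(K-x)\le\M_p(B),
\end{equation}
and left the equality case for finite $p$ open. Nakamura--Tsuji \cite{NT} and Cordero-Erausquin--Fradelizi--Langharst \cite{CFL} proved analogues for functions. The extremizers there are Gaussians, so for finite $p$ those inequalities are not sharp on bodies.

\subsection{An improved \texorpdfstring{$L^p$}{Lp}-Santal\'o theorem}

The isotropic constant $L_K$ is defined by $L_K^{-2n}=\calC(K):=|K|^2/\det\Cov(K)$. Set
\[
D(K):=n\log\frac{L_K}{L_B}=\frac12\log\frac{\calC(B)}{\calC(K)} .
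\]
It is classical that $D(K)\ge0$, with equality only for ellipsoids (see Lemma \ref{radial}).

Let $\kappa_n\ge1$ be the least constant such that
\begin{equation}\label{poincare}
\Var g(X)\le\kappa_n\,\E|\nabla g(X)|^2
\end{equation}
for every Lipschitz $g$ and every log-concave random vector $X$ in $\R^n$ that is isotropic, i.e., $\E X=0$ and $\Cov(X)=I$. Klartag \cite{Kl} proved that $\kappa_n\le C\log n$. The Kannan--Lov\'asz--Simonovits (KLS) conjecture,
\begin{equation}\label{KLS}
\sup_n\kappa_n<\infty,
\end{equation}
was recently proved by Bizeul, Klartag and Lehec \cite[Theorem 1.1]{BKL}, building on a criterion of Song and Zhang. Our main result is the following.

\begin{theorem}\label{main}
There is a universal constant $c_0>0$ such that, with $\alpha_n:=c_0\kappa_n^{-3}$, every convex body $K\subset\R^n$ satisfies
\begin{equation}\label{mainEq}
\M_p(K-b(K))\le\Big(\frac{L_B}{L_K}\Big)^{\alpha_n n}\M_p(B)
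\qquad\text{for all }p\in(0,\infty].
\end{equation}
In particular, by \eqref{KLS}, $\alpha_n$ can be replaced by a positive universal constant.
\end{theorem}

The preprint \cite{BKL} is needed only to bound $\alpha_n$ from below. The published estimate \cite{Kl} gives $\alpha_n\ge c/\log^3n$.

Even without the factor $(L_B/L_K)^{\alpha_nn}$, inequality \eqref{mainEq} strengthens \eqref{MasEq}, since it holds at the barycenter and not only at the best translate. The order $n$ of the exponent is optimal for every fixed $p$. Indeed, for the cube, $L_K/L_B\to\sqrt{\pi e/6}>1$, while $\M_p(K)/\M_p(B)\ge c_p^n$ for some $c_p>0$, by \eqref{MpM}.

\subsection{Uniqueness and stability of maximizers}

Define the deficit
\[
\delta_p(K):=\log\frac{\M_p(B)}{\M_p(K-b(K))},
\]
so that Theorem \ref{main} reads $\delta_p(K)\ge\alpha_nD(K)$. We measure the distance to ellipsoids $E$ by volume and by the Banach--Mazur distance:
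\begin{align*}
A(K)&:=\inf\{|K\triangle E|/|K|:\ |E|=|K|\},\\
d(K)&:=\inf\{\log t:\ E\subset K\subset tE+x\ \text{for some $E$ and $x$}\}.
\end{align*}

\begin{corollary}\label{stability}
Let $K\subset\R^n$ be a convex body and $p\in(0,\infty]$. Below, $C_n$ depends only on $n$.

\smallskip\noindent
(i) $A(K)^2\le 2\alpha_n^{-1}\delta_p(K)$. Thus, by \eqref{KLS}, $A(K)^2\le C\delta_p(K)$ with $C$ universal. Equality holds in \eqref{MasEq} if and only if $K$ is an ellipsoid.

\smallskip\noindent
(ii) $d(K)\le C_n\,\delta_p(K)^{2/(n+3)}$.

\smallskip\noindent
(iii) If $\delta_\infty(K)\le1/C_n$, then $d(K)\le C_n\,\omega_n(\delta_\infty(K))$, where
\[
\omega_2(t):=t^{1/2},\qquad\omega_3(t):=\big(t\log(1/t)\big)^{1/2},\qquad\omega_n(t):=t^{2/(n+1)}\quad(n\ge4).
\]
In each dimension, as the deficit tends to $0$, the order in (i) is optimal for every $p$, the order in (ii) is optimal for every finite $p$, and the order in (iii) is optimal.
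\end{corollary}

The earlier stability results known to us all concern $p=\infty$. B\"or\"oczky \cite{Bor} gave the first bound on $d(K)$. Ball--B\"or\"oczky \cite{BB} improved its exponent, for general bodies, to $1/(3(n+1))$ up to a logarithm, and truncated balls were known to rule out any exponent above $2/(n+1)$. Ivaki \cite{Iv} treated the plane. Recently B\"or\"oczky--Patsalos--Saroglou \cite[Theorem 1.6]{BPS} obtained stability in the volume distance for symmetric bodies. To our knowledge, neither a dimension-free estimate nor the optimal order for $d(K)$ in dimensions $n\ge3$ was known.

\subsection{Convex order and transport}

The proofs in \cite{BMR,Mas} apply Steiner symmetrization to $K$. We keep $K$ fixed and symmetrize the level sets of $h_{p,K}$ instead. This leads to an inequality in which $p$ does not appear. Write $K^\sharp$ for the ball centered at $0$ with $|K^\sharp|=|K|$, and put
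\[
\lambda_K:=(L_K/L_B)^{\alpha_n}\ge1 .
\]

\begin{theorem}\label{order}
Let $K,Q\subset\R^n$ be convex bodies with $b(K)=0$. For every convex $\Phi:\R\to\R$,
\[
\int_K\int_Q\Phi(\ip xy)\,dy\,dx\ \ge\ \int_{K^\sharp}\int_{Q^\sharp}\Phi(\lambda_K\ip xy)\,dy\,dx .
\]
\end{theorem}

For $\Phi(t)=|t|^q$, and with $1$ in place of $\lambda_K$, this is an inequality of Lutwak--Zhang \cite{LZ}. See \cite{CFPP} for related rearrangement inequalities. Theorem \ref{main} comes from $\Phi(t)=e^{pt}$.

The factor $\lambda_K$ originates in a transport inequality. For a random vector $X$ with density $\varrho$, let
\[
S(X):=-\int\varrho\log\varrho,\qquad D(X):=\tfrac12\log\det\big(2\pi e\Cov(X)\big)-S(X).
\]
Thus $D(X)$ is the entropy of $X$ relative to the Gaussian with the same mean and covariance.

\begin{theorem}\label{transport}
Let $X,Y$ be random vectors in $\R^n$ with log-concave densities and $\E X=0$. They admit a coupling such that
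\[
\E\ip XY\ \ge\ S(X)+S(Y)-n\log(2\pi)+\frac{D(X)}{500\,\kappa_n^2}.
\]
\end{theorem}

Without the last term, this is Fathi's symmetrized Talagrand inequality \cite{Fa}. We use the time-reversal coupling of Courtade--Fathi--Mikulincer \cite{CFM}. The new point is that a term discarded in their proof controls the fluctuations of the conditional covariance of $X$ (Lemma \ref{reversal}). To compare these fluctuations with $D(X)$ we adapt arguments of Eldan--Mikulincer \cite{EM}. Remainders of this kind were obtained for the Shannon--Stam inequality in \cite{BN,EM}, and for Talagrand's inequality by Mikulincer \cite{Mi}.

\subsection{Relation to the slicing problem}

In \cite[Theorem 1.9]{BMR}, $\calC(K)$ is bounded from below by Mahler volumes under a convexity hypothesis involving $\log\det\nabla^2h_{1,K}$. Theorem \ref{main} is a bound of this type that needs no hypothesis on $K$ and is an equality for ellipsoids:
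\[
\frac{\calC(K)}{\calC(B)}\ge\Big(\frac{\M_p(K-b(K))}{\M_p(B)}\Big)^{2/\alpha_n}.
\]
With the Bourgain--Milman inequality \cite{BM}, it gives $L_K\le C^{1/\alpha_n}$. So \eqref{mainEq} with a universal constant contains the slicing theorem of Klartag--Lehec \cite{KL}. This is not an independent proof of that theorem, which already follows from \eqref{KLS}, but it explains why an input of such strength is needed. The conjectured lower bounds on $\M_p$ \cite[Conjectures 1.3, 1.4]{BMR} are not addressed here.

\bigskip\noindent
\textbf{Organization.} Section \ref{S2} proves Theorem \ref{transport}. Section \ref{S3} turns it into a lower bound on averages of support functions over $\partial K$. Section \ref{S4} proves Theorems \ref{order} and \ref{main}. Section \ref{S5} proves Corollary \ref{stability}, including the optimality statements. The letters $c,C$ denote positive constants that may change from line to line and depend only on their subscripts.

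\section{A transport inequality with a remainder}\label{S2}

In \S\ref{S21} we recall the F\"ollmer process. In \S\ref{S22} we deduce Theorem \ref{transport} from two lemmas, which are proved in \S\ref{S23} and \S\ref{S24}. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm. For a random vector or matrix $U$, we write $\|U\|^2:=\E|U|^2$.

\subsection{The F\"ollmer process}\label{S21}

Let $\mu$ be a centered probability measure with a log-concave density, such that
\begin{equation}\label{subgauss}
\int e^{\e|z|^2}d\mu(z)<\infty\quad\text{for some }\e>0 .
\end{equation}
For $t\in[0,1)$ and $x\in\R^n$, let $a(t,x)$ be the barycenter of the probability measure proportional to
\[
\exp\Big(\frac{\ip xz}{1-t}-\frac{t|z|^2}{2(1-t)}\Big)d\mu(z),
\]
and let $v(t,x):=(a(t,x)-x)/(1-t)$. These functions are smooth. Let $W$ be a standard Brownian motion on $[0,1]$ with natural filtration $(\F_t)$. The F\"ollmer process is the strong solution of
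\[
dX_t=v(t,X_t)\,dt+dW_t,\qquad X_0=0 .
\]
Put $X:=X_1$, $a_t:=a(t,X_t)$, $v_t:=v(t,X_t)$ and $\Gamma_t:=\nabla_xa(t,X_t)$. Denote by
\begin{equation}\label{Hdef}
H(X):=-S(X)+\tfrac n2\log(2\pi)+\tfrac12\|X\|^2
\end{equation}
the entropy relative to the standard Gaussian. We use the following known facts \cite{Le}, \cite[\S2]{EM}.

\begin{itemize}
\item[(F1)] $X$ has law $\mu$, and $X_t-tX$ is a centered Gaussian with covariance $t(1-t)I$, independent of $X$.
\item[(F2)] $a_t=\E[X|\F_t]=\int_0^t\Gamma_s\,dW_s$, \ $v_t=\int_0^t\frac{\Gamma_s-I}{1-s}\,dW_s$, \ and $\Cov(X|\F_t)=(1-t)\Gamma_t$.
\item[(F3)] $2H(X)=\int_0^1\|v_t\|^2dt=\int_0^1\frac{\|\Gamma_t-I\|^2}{1-t}\,dt$.
\item[(F4)] $0\le\Gamma_t\le I/t$.
\end{itemize}
The last fact follows from log-concavity by the Brascamp--Lieb inequality.

\subsection{Proof of Theorem \ref{transport}}\label{S22}

The two steps of the proof are linked by the quantity
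\[
\V(\mu):=\int_0^1\frac t{1-t}\,\|\Gamma_t-\E\Gamma_t\|^2\,dt .
\]

\begin{lemma}\label{reversal}
Let $\mu,\nu$ be centered probability measures with log-concave densities, both satisfying \eqref{subgauss}. They have a coupling $(X,Y)$ with
\[
\|X-Y\|^2\le2H(X)+2H(Y)-\tfrac14\V(\mu).
\]
\end{lemma}

\begin{lemma}\label{fluct}
If in addition $\mu$ is isotropic, then $2H(X)\le101\,\kappa_n^2\,\V(\mu)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{transport}]
Suppose first that both laws satisfy \eqref{subgauss}. The statement is unchanged if $Y$ is translated, or if $(X,Y)$ is replaced by $(TX,(T^{-1})^{\top}Y)$ with $T\in GL(n,\R)$. So we may assume that $Y$ is centered and $X$ is isotropic. Then $D(X)=H(X)$. By \eqref{Hdef}, Lemma \ref{reversal} says that
\[
\E\ip XY\ge S(X)+S(Y)-n\log(2\pi)+\tfrac18\V(\mu),
\]
and Lemma \ref{fluct} gives $\V(\mu)/8\ge D(X)/(404\kappa_n^2)$.

In general, multiply both densities by $e^{-\e|x|^2}$, normalize them, and recenter the first. Log-concave densities are bounded and decay exponentially, so the entropies and all moments converge as $\e\to0$. The couplings have bounded fourth moments. Hence a subsequence converges weakly, together with $\E\ip XY$, to a coupling with the required property.
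\end{proof}

\subsection{Time reversal}\label{S23}

\begin{proof}[Proof of Lemma \ref{reversal}]
\textit{Step 1: The coupling.} Following \cite{CFM}, construct $X$ from $W$ as in \S\ref{S21}, and construct $Y$ in the same way from the Brownian motion $\widehat W_s:=W_1-W_{1-s}$. Write $Y=\int_0^1\widehat\Gamma_s\,d\widehat W_s$. Note that $\widehat W_1=W_1$, and put
\[
M:=X-W_1,\qquad N:=Y-W_1 .
\]
Let $P_t^-$ be the conditional expectation given $\F_t$. Let $P_t^+$ be the conditional expectation given $(\widehat W_s)_{s\le1-t}$, that is, given the increments of $W$ after time $t$. These two $\sigma$-fields are independent, so $P_t^+P_t^-=0$ on centered variables. Therefore
\[
R_t:=M-P_t^-M-P_t^+M=(I-P_t^+)(I-P_t^-)M
\]
satisfies $\|M-P_t^-M\|^2=\|P_t^+M\|^2+\|R_t\|^2$. By (F2), we also have $\|M-P_t^-M\|^2=\int_t^1\|\Gamma_s-I\|^2ds$. Thus (F3) and Tonelli's theorem give
\begin{equation}\label{HX}
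2H(X)=\|M\|^2+\int_0^1\frac{\|P_t^+M\|^2+\|R_t\|^2}{(1-t)^2}\,dt .
\end{equation}

By martingale representation, $M=\int_0^1F_s\,d\widehat W_s$ for some $F$ adapted to $\widehat W$, and then $\|P_t^+M\|^2=\int_0^{1-t}\|F_s\|^2ds$. The It\^o isometry, the AM--GM inequality and (F3) for $Y$ give
\begin{align*}
-2\,\E\ip MN&\le\int_0^1\frac{1-s}s\|F_s\|^2ds+\int_0^1\frac s{1-s}\|\widehat\Gamma_s-I\|^2ds\\
&=\int_0^1\frac{\|P_t^+M\|^2}{(1-t)^2}\,dt+2H(Y)-\|N\|^2 .
\end{align*}
Since $X-Y=M-N$, combining this with \eqref{HX} yields
\begin{equation}\label{remainder}
\|X-Y\|^2\le2H(X)+2H(Y)-\int_0^1\frac{\|R_t\|^2}{(1-t)^2}\,dt .
\end{equation}

\smallskip\noindent
\textit{Step 2: The remainder.} Fix $t\in(0,1)$, and put $U:=X-a_t$ and $U':=P_t^+X=P_t^+U$. Since $W_1=P_t^-W_1+P_t^+W_1$, we have $R_t=U-U'$. By (F2) and (F4),
\[
\E[U\otimes U|\F_t]=(1-t)\Gamma_t\le\frac{1-t}tI .
\]
The vector $U'$ is independent of $\F_t$, so the matrix $\Sigma:=\E[U'\otimes U'|\F_t]$ is deterministic. As $U'$ is a conditional expectation of $U$, Jensen's inequality gives $\Sigma\le\E[U\otimes U]\le\frac{1-t}tI$. Now
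\[
(1-t)\Gamma_t-\Sigma=\E[R_t\otimes U+U'\otimes R_t\,|\,\F_t].
\]
Pair this with a matrix $T$ with $|T|=1$. The result is $\E[\ip{R_t}{TU+T^\top U'}|\F_t]$, and both $\E[|TU|^2|\F_t]$ and $\E[|T^\top U'|^2|\F_t]$ are at most $(1-t)/t$. By Cauchy--Schwarz,
\[
|(1-t)\Gamma_t-\Sigma|^2\le4\,\frac{1-t}t\,\E[|R_t|^2|\F_t].
\]
Take expectations. The mean is the best deterministic approximation in $L^2$, so
\[
(1-t)^2\|\Gamma_t-\E\Gamma_t\|^2\le4\,\frac{1-t}t\,\|R_t\|^2 .
\]
Hence the integral in \eqref{remainder} is at least $\V(\mu)/4$.
\end{proof}

\subsection{Fluctuations of the covariance}\label{S24}

\begin{proof}[Proof of Lemma \ref{fluct}]
Write $\kappa:=\kappa_n$ and
\[
G_t:=\E\Gamma_t,\qquad V_t:=\E[v_t\otimes v_t],\qquad f(t):=\tr V_t,\qquad w(t):=\frac{\|\Gamma_t-G_t\|^2}{1-t}.
\]
Then $\V:=\V(\mu)=\int_0^1tw(t)\,dt$ and $2H(X)=\int_0^1f$. By (F2), $f$ is nondecreasing and locally absolutely continuous on $[0,1)$, with $f'=\|\Gamma_t-I\|^2/(1-t)^2$ almost everywhere.

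\smallskip\noindent
\textit{Step 1: A differential identity.} By (F1) and isotropy, $X-X_t$ has covariance $(1-t)I$. It is the sum of the uncorrelated vectors $X-a_t$ and $(1-t)v_t$. Comparing covariances gives $I-G_t=(1-t)V_t$. Therefore
\begin{equation}\label{ode}
(1-t)f'=w+\frac{|I-G_t|^2}{1-t}=w+f-\tr(V_tG_t).
\end{equation}

\smallskip\noindent
\textit{Step 2: Two uses of the Poincar\'e inequality.} Poincar\'e constants are subadditive under independent sums. By (F1), that of $X_t$ is therefore at most $k_t:=t^2\kappa+t(1-t)$. Let $u$ be a unit vector and $g:=\ip{G_tu}u$. Applying the Poincar\'e inequality to $\ip{a(t,\cdot)}u$ and using (F4),
\[
1-(1-t)g=\Var\ip{a_t}u\le k_t\,\E|\Gamma_tu|^2\le\frac{k_t}t\,g .
\]
Thus $g\ge(2(1-t)+t\kappa)^{-1}\ge1/(2\kappa)$. By \eqref{ode},
\begin{equation}\label{late}
\big((1-t)f\big)'\le w-\frac f{2\kappa}.
\end{equation}

Next let $s:=1/(6\sqrt\kappa)$. For $t\le2s$ we have $k_t/(1-t)=t+t^2\kappa/(1-t)\le\frac12$. The vector $v_t$ is centered, and $\nabla_xv(t,X_t)=(\Gamma_t-I)/(1-t)$. The Poincar\'e inequality and \eqref{ode} give
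\[
f\le k_tf'\le\tfrac12(1-t)f'\le\tfrac12(w+f).
\]
So $f\le w$ almost everywhere on $(0,2s]$. Since $f$ is nondecreasing,
\begin{equation}\label{early}
f(s)\le\frac1s\int_s^{2s}w\le\frac{\V}{s^2}.
\end{equation}

\smallskip\noindent
\textit{Step 3: Integration.} Integrate \eqref{late} over $[s,t]$, use $f(t)\ge0$, and let $t\to1$. With \eqref{early}, this gives
\[
\frac1{2\kappa}\int_s^1f\le\int_s^1w+f(s)\le\Big(\frac1s+\frac1{s^2}\Big)\V\le42\kappa\V .
\]
By monotonicity of $f$ again, $\int_0^1f\le\frac1{1-s}\int_s^1f\le\frac65\cdot84\,\kappa^2\V\le101\,\kappa^2\V$.
\end{proof}

\begin{remark}
Let $X$ be centered, with density proportional to $e^{-\phi}$ for a convex $\phi$. Let $Y$ have density proportional to $e^{-\phi^*}$, where $\phi^*$ is the Legendre transform. We have $S(X)=\log\int e^{-\phi}+\E\phi(X)$, similarly for $Y$, and $\ip XY\le\phi(X)+\phi^*(Y)$. Theorem \ref{transport} therefore gives
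\[
\int e^{-\phi}\int e^{-\phi^*}\le(2\pi)^n\exp\Big(-\frac{D(X)}{500\,\kappa_n^2}\Big).
\]
By \eqref{KLS}, this is a dimension-free stability estimate for the functional Santal\'o inequality. Compare \cite{BBF}.
\end{remark}

\section{Averages of support functions}\label{S3}

In this section $K$ is a convex body with $b(K)=0$ and $|K|=|B|$, and $\|\cdot\|_K$ is its gauge. A uniform point of $K$ can be written as
\begin{equation}\label{polar}
X=r\xi,\qquad r:=\|X\|_K,\quad \xi\in\partial K,
\end{equation}
where $r$ and $\xi$ are independent, $r$ has density $nr^{n-1}$ on $[0,1]$, and $\E\xi=0$. Our aim is the following estimate, whose proof fixes the constant $c_0$ of Theorem \ref{main}.

\begin{proposition}\label{mean}
For every non-empty compact convex set $Z\subset\R^n$,
\[
\E\,h_Z(\xi)\ge\lambda_K\,(|Z|/|B|)^{1/n}.
\]
\end{proposition}

Theorem \ref{transport} bounds the quadratic mean of $h_Z(\xi)$, and a separate argument passes to the arithmetic mean. Put $m_1:=\E h_Z(\xi)$ and $m_2:=(\E h_Z(\xi)^2)^{1/2}$.

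\begin{lemma}\label{quadratic}
If $|Z|=|B|$ and $0\in\operatorname{int}Z$, then $n\log m_2\ge D(K)/(500\kappa_n^2)$.
\end{lemma}

\begin{lemma}\label{arithmetic}
If $0\in\operatorname{int}Z$ and $|Z^\circ|\le|B|$, then $\log m_2\le C\kappa_n\log m_1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{mean}]
If $|Z|=0$, use $\E h_Z(\xi)\ge h_Z(\E\xi)=0$. Otherwise rescale so that $|Z|=|B|$. Translating $Z$ does not change $m_1$, because $\E\xi=0$. By the classical Blaschke--Santal\'o inequality \cite{Sch}, some translate of $Z$ has $0\in\operatorname{int}Z$ and $|Z^\circ|\le|B|$. The two lemmas then give $\log m_1\ge c_0\kappa_n^{-3}D(K)/n=\log\lambda_K$, with $c_0>0$ universal.
\end{proof}

\subsection{The quadratic mean}

\begin{proof}[Proof of Lemma \ref{quadratic}]
Let $R$ be the length of a standard Gaussian vector in $\R^n$, independent of $\xi$. Since $|K|=|B|$, the centered vector $R\xi$ has the log-concave density $(2\pi)^{-n/2}e^{-\|x\|_K^2/2}$. As $\E R^2=n$ and $\E r^2=n/(n+2)$,
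\[
S(R\xi)=\tfrac n2\log(2\pi e),\qquad\Cov(R\xi)=(n+2)\Cov(K).
\]
Since $\Cov(B)=I/(n+2)$, it follows that $D(R\xi)=D(K)$.

Let $Y$ have density $(2\pi)^{-n/2}e^{-\|y\|_Z^2/2}$. Then $S(Y)=\frac n2\log(2\pi e)$ and $\E\|Y\|_Z^2=n$. For any coupling, the bound $\ip xy\le h_Z(x)\|y\|_Z$ and Cauchy--Schwarz give $\E\ip{R\xi}Y\le nm_2$. Theorem \ref{transport}, applied to $R\xi$ and $Y/m_2$, now yields
\[
n\ge n-n\log m_2+\frac{D(K)}{500\,\kappa_n^2}.\qedhere
\]
\end{proof}

\subsection{The arithmetic mean}

\begin{proof}[Proof of Lemma \ref{arithmetic}]
Replacing $(K,Z)$ by $(TK,(T^{-1})^\top Z)$ with $\det T=1$, we may assume that $\Cov(K)=s^2I$ for some $s>0$. Put $g:=h_Z/m_1$ and $\eta:=g(\xi)>0$, so that $\E\eta=1$. In polar coordinates, $\E h_Z(\xi)^{-n}=|Z^\circ|/|K|\le1$. By Jensen's inequality $\E\log h_Z(\xi)\ge0$, that is,
\begin{equation}\label{gap}
0\le\E[\eta-1-\log\eta]\le\log m_1 .
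\end{equation}
This controls the variance of $\eta$ except for the upper tail, which we estimate next.

Let $X$ be as in \eqref{polar}, and let $z\in Z$. Since $0\in Z$, we have $\ip Xz_+\le h_Z(X)\le h_Z(\xi)$. The variable $\ip Xz$ is centered and log-concave, so its $L^1$ and $L^2$ norms are comparable by Borell's lemma \cite[\S2.4]{BGVV}. Hence
\[
m_1\ge\tfrac12\E|\ip Xz|\ge cs|z| .
\]
It follows that $g$ is $(C/s)$-Lipschitz.

Let $\varphi:=(g-2)_+$. Since $g(X)=r\eta\le\eta$, both $\varphi(X)$ and $\nabla\varphi(X)$ vanish almost surely outside the event $\{\eta>2\}$. This event has probability at most $\frac12$, so $(\E\varphi(X))^2\le\frac12\E\varphi(X)^2$. By \eqref{poincare},
\[
\E\varphi(X)^2\le2\Var\varphi(X)\le2\kappa_ns^2\,\E|\nabla\varphi(X)|^2\le C\kappa_n\PP(\eta>2).
\]
If $\eta>8$ and $r\ge\frac12$, then $\varphi(X)\ge\eta/4$. The event $\{r\ge\frac12\}$ is independent of $\eta$ and has probability at least $\frac12$. Therefore
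\[
\E[\eta^2\mathbf 1_{\eta>8}]\le32\,\E\varphi(X)^2\le C\kappa_n\PP(\eta>2).
\]
For all $t>0$ we have $(t-1)^2\mathbf 1_{t\le8}+\mathbf 1_{t>2}\le C(t-1-\log t)$. So \eqref{gap} gives $\Var\eta\le C\kappa_n\log m_1$, and
\[
\log m_2=\log m_1+\tfrac12\log(1+\Var\eta)\le C\kappa_n\log m_1 .\qedhere
\]
\end{proof}

\section{The upper bound on \texorpdfstring{$\M_p$}{Mp}}\label{S4}

In \S\ref{S41} we associate to $Q$ a convex set whose volume does not increase under symmetrization of $Q$. In \S\ref{S42} we apply Proposition \ref{mean} to this set and obtain Theorem \ref{order}. Theorem \ref{main} is deduced in \S\ref{S43}.

\subsection{Steiner symmetrization of centroid bodies}\label{S41}

Let $\tau$ be a compactly supported probability measure on $\R$. Call a measurable function $g:Q\to\R$ \emph{admissible} if it has law $\tau$ under the uniform probability measure on $Q$. Define
\[
Z_\tau(Q):=\overline{\operatorname{co}}\Big\{\int_Qy\,g(y)\frac{dy}{|Q|}:\ g\text{ admissible}\Big\}.
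\]
The next lemma is a variant of the Busemann--Petty centroid inequality; compare \cite{LYZ,PP}. Its proof is the shadow-system argument of Campi--Gronchi \cite{CG}.

\begin{lemma}\label{centroid}
For every convex body $Q\subset\R^n$, $|Z_\tau(Q)|\ge|Z_\tau(Q^\sharp)|$.
\end{lemma}

\begin{proof}
Let $u$ be a unit vector, and let $Q_0$ be the Steiner symmetral of $Q$ about $u^\perp$. For $y\in Q_0$, let $m(y)$ be the $u$-coordinate of the midpoint of the chord $Q\cap(y+\R u)$. The map $y\mapsto y+tm(y)u$ is a measure-preserving bijection of $Q_0$ onto a set $Q_t$. Here $Q_1=Q$, and $Q_{-1}$ is the reflection of $Q$ in $u^\perp$. Changing variables,
\[
Z_\tau(Q_t)=\overline{\operatorname{co}}\{z_g+t\beta_gu\},\qquad
z_g:=\int_{Q_0}y\,g(y)\frac{dy}{|Q|},\quad\beta_g:=\int_{Q_0}m(y)g(y)\frac{dy}{|Q|},
\]
where $g$ ranges over the admissible functions on $Q_0$. For any bounded family $(z_g,\beta_g)$, the volume of such a convex hull is a convex function of $t$, by a theorem of Rogers--Shephard \cite{RS}. Its values at $t=\pm1$ agree, by reflection. Hence $|Z_\tau(Q_0)|\le|Z_\tau(Q)|$.

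Choose iterated Steiner symmetrals $Q^{j}$ of $Q$ converging to $Q^\sharp$ in the Hausdorff metric \cite{Sch}. They are uniformly bounded, and $|Q^j\setminus Q^\sharp|=|Q^\sharp\setminus Q^j|\to0$. An admissible function on one of $Q^j,Q^\sharp$ gives an admissible function on the other: keep it on the intersection, and transfer its remaining values with the same distribution. This changes $\int yg$ by $O(|Q^j\triangle Q^\sharp|)$, uniformly in $g$. Thus $Z_\tau(Q^j)\to Z_\tau(Q^\sharp)$ in the Hausdorff metric, and the volumes converge.
\end{proof}

\subsection{Proof of Theorem \ref{order}}\label{S42}

\begin{proof}[Proof of Theorem \ref{order}]
Rescaling $K$ and $Q$ by reciprocal factors, assume that $|K|=|B|$. Let $X=r\xi$ be as in \eqref{polar}. Let $Y$ and $Y^\sharp$ be uniform on $Q$ and $Q^\sharp$ and independent of $X$, and write $\lambda:=\lambda_K$. By rotation invariance, the inner product of independent uniform points of $B$ and $Q^\sharp$ has the law of $rY_1^\sharp$. Conditioning on $r$, it therefore suffices to prove
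\begin{equation}\label{orderBoundary}
\E\,\Psi(\ip\xi Y)\ge\E\,\Psi(\lambda Y_1^\sharp)\qquad\text{for every convex }\Psi:\R\to\R .
\end{equation}

Let $\Psi'$ be the right derivative of $\Psi$, and let $\tau$ be the law of the bounded variable $\Psi'(\lambda Y_1^\sharp)$. Put $\beta:=\E[Y_1^\sharp\Psi'(\lambda Y_1^\sharp)]$. This is non-negative, since $\Psi'$ is nondecreasing and $Y_1^\sharp$ is symmetric. For each unit vector $\theta$, the admissible function $\Psi'(\lambda\ip y\theta)$ on $Q^\sharp$ shows that $\beta\theta\in Z_\tau(Q^\sharp)$. By Lemma \ref{centroid}, the set $Z:=Z_\tau(Q)$ has volume at least $\beta^n|B|$. Proposition \ref{mean} gives
\begin{equation}\label{hZ}
\E\,h_Z(\xi)\ge\lambda\beta .
\end{equation}

For $x\in\R^n$ and $g$ admissible on $Q$, Young's inequality reads
\[
\Psi(\ip xY)\ge\ip xYg(Y)-\Psi^*(g(Y)).
\]
Take the expectation and then the supremum over $g$:
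\begin{equation}\label{young}
\E\,\Psi(\ip xY)\ge h_Z(x)-\int\Psi^*d\tau .
\end{equation}
Since $\Psi^*(\Psi'(t))=t\Psi'(t)-\Psi(t)$, we have $\int\Psi^*d\tau=\lambda\beta-\E\Psi(\lambda Y_1^\sharp)$. Averaging \eqref{young} over $x=\xi$ and using \eqref{hZ} proves \eqref{orderBoundary}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{S43}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $b(K)=0$ and $|K|=|B|$. Let first $p<\infty$, and put
\[
J:=\int_{\R^n}e^{-h_{p,K}}\in(0,\infty),\qquad f:=e^{-(1+p)h_{p,K}},\qquad k(y):=h_{p,B}(\lambda_Ky).
\]
By Jensen's inequality, $h_{p,K}\ge0=h_{p,K}(0)$. For $0<t<1$, the set $\{f\ge t\}$ is closed and convex, with non-empty interior and finite volume, so it is a convex body. Let $f^\sharp$ be the radial function with superlevel sets $\{f\ge t\}^\sharp$. Apply Theorem \ref{order} with $Q=\{f\ge t\}$ and $\Phi(s)=e^{ps}$, and integrate over $t$:
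\[
J=\int f\,e^{ph_{p,K}}\ge\int f^\sharp e^{pk}.
\]
Since $f$ and $f^\sharp$ are equimeasurable, H\"older's inequality gives
\[
J=\int(f^\sharp)^{\frac1{1+p}}
\le\Big(\int f^\sharp e^{pk}\Big)^{\frac1{1+p}}\Big(\int e^{-k}\Big)^{\frac p{1+p}}
\le J^{\frac1{1+p}}\Big(\int e^{-k}\Big)^{\frac p{1+p}}.
\]
Thus $J\le\int e^{-k}=\lambda_K^{-n}\int e^{-h_{p,B}}$, which is \eqref{mainEq}. The case $p=\infty$ follows from \eqref{MpM} by letting $p\to\infty$.
\end{proof}

\begin{remark}
For $q\ge1$, let $\Gamma_qK$ be the $L^q$-centroid body, whose support function is $y\mapsto(\int_K|\ip xy|^qdx/|K|)^{1/q}$ times the constant for which $\Gamma_qB=B$. If $Q=(\Gamma_qK)^\circ$, then the average of $|\ip xy|^q$ over $K\times Q$ does not depend on $K$. So for $b(K)=0$, Theorem \ref{order} with $\Phi(t)=|t|^q$ improves the Lutwak--Zhang inequality \cite{LZ} by the same factor:
\[
|K|\,|(\Gamma_qK)^\circ|\le(L_B/L_K)^{\alpha_nn}|B|^2 .
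\]
\end{remark}

\section{Stability}\label{S5}

We prove the estimates of Corollary \ref{stability} in \S\ref{S51} and their optimality in \S\ref{S52}. Denote by $\sigma$ the uniform probability measure on $\partial B$. Denote by $\rho$ and $h$ the radial and support functions of $K$ on $\partial B$.

\subsection{Distance to ellipsoids}\label{S51}

All quantities in Corollary \ref{stability} are affine invariants. In this subsection we therefore assume that $b(K)=0$, that $|K|=|B|$, and that $\Cov(K)$ is a multiple of $I$.

\begin{lemma}\label{radial}
We have $\big(|K\triangle B|/|B|\big)^2\le2D(K)$ and $\int(\rho-1)^2d\sigma\le D(K)$.
\end{lemma}

\begin{proof}
In polar coordinates, $\int\rho^nd\sigma=1$ and $\int\rho^{n+2}d\sigma=(L_K/L_B)^2$. By Jensen's inequality for the measure $\rho^nd\sigma$,
\[
D(K)=\frac n2\log\int\rho^{n+2}d\sigma\ge\int\rho^n\log\rho^n\,d\sigma .
\]
By Pinsker's inequality, the right-hand side is at least $\frac12(\int|\rho^n-1|\,d\sigma)^2$, which is the first claim. For the second, use $t\log t-t+1\ge(\sqrt t-1)^2$ and $|\rho^{n/2}-1|\ge|\rho-1|$.
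\end{proof}

\begin{claim}\label{cap}
Let $\e:=\min\{\frac14,\max|\rho-1|\}$. Then $\e^{(n+3)/2}\le C_n\int(\rho-1)^2d\sigma$.
\end{claim}

\begin{proof}
It suffices to find a unit vector $u$ such that $|\rho(\theta)-1|\ge\e/2$ whenever $\ip\theta u\ge1-\e/100$, because this cap has measure at least $c_n\e^{(n-1)/2}$.

Suppose first that $\min\rho=\rho(u)\le1-\e$. The ball $\rho(u)B\subset K$ touches $\partial K$ at $\rho(u)u$, so $K\subset\{x:\ip xu\le1-\e\}$. On the cap, $\rho(\theta)\le(1-\e)/\ip\theta u\le1-\e/2$.

Otherwise $(1-\e)B\subset K$, and $(1+\e)u\in K$ for some unit vector $u$. Then $K$ contains the ball with center $\frac78(1+\e)u$ and radius $\frac18(1-\e)$. On the cap,
\[
\big|(1+\tfrac\e2)\theta-\tfrac78(1+\e)u\big|^2\le\frac{(1-3\e)^2}{64}+3(1-\ip\theta u)\le\frac{(1-\e)^2}{64},
\]
so $\rho(\theta)\ge1+\e/2$.
\end{proof}

For part (iii) we use a theorem of Fuglede \cite{Fu}. It states that if a convex body has $|K|=|B|$ and $b(K)=0$, and its isoperimetric deficit $\Delta:=|\partial K|/|\partial B|-1$ is at most $c_n$, then
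\begin{equation}\label{fuglede}
\max|\rho-1|\le C_n\,\omega_n(\Delta).
\end{equation}

\begin{proof}[Proof of Corollary \ref{stability} (i)--(iii)]
By Theorem \ref{main}, $D(K)\le\delta_p(K)/\alpha_n$.

\smallskip\noindent
(i) The inequality follows from Lemma \ref{radial}. Equality in \eqref{MasEq} forces $\delta_p(K)=0$, hence $D(K)=0$ and $K=B$ in our normalization. Conversely, $x\mapsto\M_p(B-x)=|B|\int e^{\ip xy-h_{p,B}(y)}dy$ is even and convex, so its infimum is $\M_p(B)$.

\smallskip\noindent
(ii) If $\delta_p(K)\le c_n$, then Lemma \ref{radial} and Claim \ref{cap} give
\[
\max|\rho-1|\le C_n\delta_p(K)^{2/(n+3)}\le\tfrac14,
\]
and we use $d(K)\le\log(\max\rho/\min\rho)$. If $\delta_p(K)>c_n$, we use John's bound $d(K)\le\log n$.

\smallskip\noindent
(iii) Let $\delta:=\delta_\infty(K)\le c_n$. By the proof of (ii), $\frac34\le\rho\le h\le\frac54$. Since $\int h^{-n}d\sigma=e^{-\delta}$ and $\int\rho^nd\sigma=1$,
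\[
c_n\int(h-\rho)\,d\sigma\le\int(\rho^{-n}-h^{-n})\,d\sigma=\int(\rho^{-n}+\rho^n-2)\,d\sigma+1-e^{-\delta}\le C_n\delta,
\]
where the last step uses Lemma \ref{radial}. As $\int\rho\,d\sigma\le1$, we get $\int h\,d\sigma\le1+C_n\delta$. The Alexandrov--Fenchel inequalities \cite{Sch} give $|\partial K|/|\partial B|\le(\int h\,d\sigma)^{n-1}$. Hence $\Delta\le C_n\delta$, and \eqref{fuglede} finishes the proof.
\end{proof}

\subsection{Sharpness}\label{S52}

Let $\phi\ge0$ be a smooth even function on $\partial B$. If its $C^2$ norm is small, then $1+\phi$ is the radial function of a symmetric convex body $K_\phi$. Let $\vartheta$ denote the angular distance to $\{\pm e_n\}$.

\begin{lemma}\label{examples}
Suppose that $\|\phi\|_{C^2}$ is small enough in terms of $n$ and $p$.

\smallskip\noindent
(i) If $p<\infty$, then $\delta_p(K_\phi)\le C_{n,p}\int\phi^2d\sigma$.

\smallskip\noindent
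(ii) $\delta_\infty(K_\phi)\le C_n\int|\nabla\phi|^2d\sigma$.

\smallskip\noindent
(iii) If $\phi=0$ on $\{\vartheta\ge\frac12\}$, then $d(K_\phi)\ge c\,\phi(e_n)$.
\end{lemma}

\begin{proof}
(i) Let $K$ be the dilate of $K_\phi$ with $|K|=|B|$. Then $\int(\rho^n-1)\,d\sigma=0$ and $\int(\rho^n-1)^2d\sigma\le C_n\int\phi^2d\sigma$. We may assume that $\frac12\le\rho\le1+\frac1{2p}$. The average of $e^{ph_{p,K}}$ over the sphere $\{|y|=s\}$ equals $\int F_s(\rho^n)\,d\sigma$, where
\[
F_s(t):=\int_0^t\int e^{ps\,u^{1/n}\theta_1}d\sigma(\theta)\,du .
\]
On the range of $\rho^n$ we have $|F_s''|\le C_{n,p}\,s\,e^{(p+1/2)s}$. By Taylor's formula at $t=1$, the average of $e^{ph_{p,K}}-e^{ph_{p,B}}$ over this sphere is at most $C_{n,p}\,s\,e^{(p+1/2)s}\int\phi^2d\sigma$. Convexity of $t\mapsto t^{-1/p}$ gives
\[
e^{-h_{p,B}}-e^{-h_{p,K}}\le\tfrac1p\,e^{-(1+p)h_{p,B}}\big(e^{ph_{p,K}}-e^{ph_{p,B}}\big).
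\]
Since $h_{p,B}$ is radial, integration yields
\[
\M_p(B)-\M_p(K)\le C_{n,p}\int\phi^2d\sigma\int_{\R^n}|y|\,e^{(p+1/2)|y|-(1+p)h_{p,B}(y)}dy .
\]
The last integral is finite, because $h_{p,B}(y)/|y|\to1$ as $|y|\to\infty$.

\smallskip\noindent
(ii) Now let $\rho=1+\phi$. If unit vectors $u,v$ make an angle $t\le\pi/2$, then Taylor's formula and the smallness of $\nabla^2\phi$ give $\rho(v)\cos t\le\rho(u)+|\nabla\phi(u)|\,t-t^2/4$. Taking the maximum over $v$, we find $h\le\rho+|\nabla\phi|^2$. By Cauchy--Schwarz, $\int\rho^nd\sigma\int\rho^{-n}d\sigma\ge1$. Therefore
\[
e^{-\delta_\infty(K_\phi)}=\int\rho^nd\sigma\int h^{-n}d\sigma\ge1-C_n\int|\nabla\phi|^2d\sigma .
\]

\smallskip\noindent
(iii) As $K_\phi$ is symmetric, it suffices to consider $E\subset K_\phi\subset tE$ with $E=\{q\le1\}$ for a quadratic form $q$. Then $1\le q\le t^2$ on $\partial K_\phi$. This boundary contains $e_1$, $(e_1\pm e_n)/\sqrt2$ and $(1+\phi(e_n))e_n$. By the parallelogram law,
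\[
2\le q\Big(\frac{e_1+e_n}{\sqrt2}\Big)+q\Big(\frac{e_1-e_n}{\sqrt2}\Big)=q(e_1)+q(e_n)\le t^2\big(1+(1+\phi(e_n))^{-2}\big),
\]
so $\log t\ge c\,\phi(e_n)$.
\end{proof}

\begin{proof}[Proof of the optimality statements in Corollary \ref{stability}]
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For an integer $J\to\infty$, put $\e:=4^{-J}$ and
\[
\phi_1:=\gamma\e\,\chi(2\vartheta),\qquad
\phi_2:=\gamma\e\,\chi(2^J\vartheta),\qquad
\phi_3:=\frac{\gamma\e}J\sum_{j=1}^J\chi(2^j\vartheta).
\]
Their $C^2$ norms are $O(\gamma)$ uniformly in $J$. So Lemma \ref{examples} applies for a small fixed $\gamma>0$, and $d(K_{\phi_i})\ge c\gamma\e$ for $i=1,2,3$. The implied constants below depend on $n$ and $p$.

For $p<\infty$ we get $\delta_p(K_{\phi_2})=O(\e^{(n+3)/2})$. Thus the order in (ii) is optimal.

For $p=\infty$ we get $\delta_\infty(K_{\phi_2})=O(\e^{(n+1)/2})$ and $\delta_\infty(K_{\phi_1})=O(\e^2)$. These show that (iii) is optimal for $n\ge4$ and for $n=2$, respectively. When $n=3$, the gradients of the functions $\chi(2^j\vartheta)$ have essentially disjoint supports and bounded $L^2$ norms. Hence $\delta_\infty(K_{\phi_3})=O(\e^2/J)$, and $\omega_3(\delta_\infty(K_{\phi_3}))=O(\e)$.

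Finally, $\delta_p(K_{\phi_1})=O(\e^2)$ for every $p$, so for (i) it remains to show that $\liminf A(K_{\phi_1})/\e>0$. If not, then along a subsequence there are ellipsoids $E$ with $|K_{\phi_1}\triangle E|=o(\e)$. Then $|B\triangle E|=O(\e)$, so the radial function of $E$ agrees up to $O(\e^2)$ with a polynomial of degree at most $2$. It follows that $\chi(2\vartheta)$ is an $L^1(\sigma)$-limit of such polynomials, and hence is one of them. This is impossible, since $\chi(2\vartheta)$ vanishes on an open subset of the sphere but not identically.
\end{proof}

\end{document}
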